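\documentclass{amsart}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\la}{\lambda}
\newcommand{\ol}{\overline}
\newcommand{\pa}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\IVw}{\ensuremath{\mathbf{IV}^{\mathrm{weak}}}}
\DeclareMathOperator{\clos}{clos}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Steplike scattering data]{A short proof of the characterization of scattering data for steplike potentials}
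\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, inverse scattering, steplike potential}
\subjclass[2020]{Primary 34L25, 81U40; Secondary 34L40}

\begin{abstract}
Egorova, Gladka, Lange, and Teschl characterized the scattering data of one-dimensional Schr\"odinger operators whose potential has $n\ge0$ derivatives and approaches two constants with $m\ge1$ finite moments. We give a short, self-contained proof of their theorem. The resonant case is settled by one integration by parts, a single Volterra estimate transfers smoothness and decay in both directions, and the left and right reconstructions are identified by removing one isolated singularity.
\end{abstract}

\maketitle

\section{Introduction}

Inverse scattering on the line for decaying potentials was developed by Faddeev \cite{Fa}, Marchenko \cite{M}, and Deift and Trubowitz \cite{DT}. Its delicate point is the bottom of the continuous spectrum. When only the first moment of the potential is finite, even the continuity of the scattering matrix there is not obvious. It was established by Guseinov \cite{Gus} and Klaus \cite{Kl}; see also \cite{AK,EKMT,EHT}.

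Potentials with different limits at the two ends were considered by Buslaev and Fomin \cite{BF}. Cohen and Kappeler \cite{CK} characterized their scattering data under a second moment condition, and finite-gap backgrounds were treated in \cite{BET}. For one moment, the behavior at the bottom of the spectrum was found by Aktosun \cite{Akt}. Finally, Egorova, Gladka, Lange, and Teschl \cite{EGLT} obtained necessary and sufficient conditions for any number $m\ge1$ of moments and $n\ge0$ of derivatives.

The purpose of this paper is to give a simpler proof of this last result. Theorems~\ref{thmN}, \ref{thmG}, and \ref{thmS} below are Theorems~2.13, 3.1, and 3.2 of \cite{EGLT}. We keep Marchenko's framework and change the three laborious parts of the argument.

The first is the resonant case. In \cite{EGLT} it requires Guseinov's auxiliary integral equation, together with a Herglotz representation and estimates of singular integrals to show that the leading coefficient of the Wronskian is not zero. We compute this coefficient by one integration by parts (Lemma~\ref{lemW}). The underlying limit \eqref{J2} is known, see \cite[Proposition~5.2]{AKW}, where it is derived from a Gronwall estimate for an auxiliary solution.

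The second is the relation between the smoothness and decay of the potential and of the kernel of the Gelfand--Levitan--Marchenko (GLM) equation. As in \cite{M,EGLT}, we view the GLM equation on the diagonal as a Volterra equation. We show that its operator is an automorphism of the relevant function space (Lemma~\ref{lemV}). This gives both implications at once and needs no estimates of mixed derivatives.

The third is the proof that the two GLM equations produce the same potential. In \cite{EGLT} one constructs two auxiliary functions, one of them by a Cauchy integral over the simple spectrum, and applies Liouville's theorem twice. We construct one function, starting from the side of the lower background. It has no jump across the simple spectrum, so the bottom of the spectrum is an isolated singularity, which is removable. The function then solves the other GLM equation, and uniqueness finishes the proof. The use of uniqueness for this purpose goes back to Faddeev's treatment of the decaying case \cite{Fa}.

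The remaining steps are classical \cite{M,DT}. We prove them too, so that no result from scattering theory is assumed.

We study the equation
\begin{equation}\label{Sp}
-f''(x)+q(x)f(x)=\la f(x),\qquad x\in\R,
\end{equation}
with real $q$. The integers $m\ge1$ and $n\ge0$ are fixed, and derivatives of $q$ and of the GLM kernels are taken in the weak sense.

\begin{definition}
For integers $r,l\ge0$, the class $\cL_r^l(\R_\pm)$ consists of the real functions $f$ on $\R$ such that $f^{(j)}\in L^1_{\mathrm{loc}}(\R)$ and $(1+|x|^r)f^{(j)}\in L^1(\R_\pm)$ for $0\le j\le l$. We write $q\in\cL_m^n(c_+,c_-)$ if $q-c_\pm\in\cL_m^n(\R_\pm)$ for both signs.
\end{definition}

The reflection $x\mapsto-x$ exchanges the indices $+$ and $-$. Hence we assume throughout that
\[
c_-\le c_+,
\]
and we prove statements concerning one half-axis for the sign $+$ only. Let $\cD=\C\setminus[c_-,\infty)$, and let $\clos\cD$ be $\cD$ together with both sides of the cut. Complex conjugation exchanges the two sides. The parts of the boundary lying over $(c_-,c_+]$ and $(c_+,\infty)$ are called $\Sigma^{(1)}$ and $\Sigma^{(2)}$. We put $k_\pm=\sqrt{\la-c_\pm}$ with $\im k_\pm\ge0$, so that $k_+-k_-=O(|\la|^{-1/2})$ at infinity.

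We write $[f,g]=fg'-f'g$, $\norm{\cdot}_p$ for the norm of $L^p(\R_+)$, and
\[
\hat b(k)=\int_0^\infty b(y)\E^{2\I ky}dy .
\]
Estimates are made for $x\ge a$, where $a\in\R$ is arbitrary and the constants $C$ may depend on $a$. We use three standard facts about the Hardy space $H^2(\C^+)$, see \cite{Ko}: it consists of the functions $\hat b$ with $b\in L^2(\R_+)$; each of them is the Poisson integral of its boundary values; and these boundary values vanish on a set of positive measure only if $b=0$.

\section{The direct scattering problem}

\subsection{The Jost solutions}

We regard a kernel $B(x,y)$, $x\in\R$, $y\ge0$, as a curve $x\mapsto B(x)=B(x,\cdot)$ in $L^1(\R_+)$.

\begin{definition}
A real kernel $B$ is \emph{admissible} if this curve is of class $C^{n+1}$, $\norm{B(x)}_1\to0$ as $x\to+\infty$, and the function
\[
\eta(x)=\norm{B(x)}_\infty+\sum_{j=1}^{n+1}\norm{\pa_x^jB(x)}_1
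\]
is bounded and integrable on every half-line $[a,\infty)$.
\end{definition}

\begin{lemma}\label{lemJ}
Let $v=q-c_+\in\cL_m^n(\R_+)$ and $k=k_+$. There is an admissible kernel $B$, continuous in $y\ge0$ and with $B(x,0)=\int_x^\infty v(t)dt$, such that
\[
\phi_+(\la,x)=\E^{\I kx}h(k,x),\qquad h(k,x)=1+\widehat{B(x)}(k),
\]
solves \eqref{Sp} for $\im k\ge0$. The functions $h$ and $h'=\pa_xh$ are holomorphic in $k\in\C^+$ and continuous up to $\R$. Moreover,
\begin{equation}\label{hest}
|h|\le C,\qquad |h-1|\le\frac C{|k|},\qquad |h'|\le C\sigma(x),
\end{equation}
where $\sigma(x)=\sum_{j=0}^n\int_x^\infty|v^{(j)}(t)|dt$ is integrable on $[a,\infty)$.
\end{lemma}

\begin{proof}
The integrability of $\sigma$ follows from $m\ge1$. Let $\chi_s$ be the indicator function of $[0,s]$, and consider the equation
\[
B(x)=\int_x^\infty v(t)\big(\chi_{t-x}+\chi_{t-x}*B(t)\big)dt
\]
for bounded continuous curves $[a,\infty)\to L^1(\R_+)$. Since $\norm{\chi_{t-x}}_1\le t-a$ and $(t-a)v(t)$ is integrable, this Volterra equation has a unique solution, given by iteration. It is real, does not depend on $a$, and satisfies $\norm{B(x)}_1\to0$. The convolution is continuous in $y$, vanishes at $y=0$, and is bounded by $\norm{B(t)}_1$. Hence $B$ is continuous in $y$, has the stated value at $y=0$, and $\norm{B(x)}_\infty\le C\sigma(x)$.

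Taking transforms and then differentiating, we obtain
\begin{align*}
h(k,x)&=1+\int_x^\infty\frac{\E^{2\I k(t-x)}-1}{2\I k}\,v(t)h(k,t)dt,\\
h'(k,x)&=-\int_x^\infty\E^{2\I k(t-x)}v(t)h(k,t)dt .
\end{align*}
These formulas give \eqref{hest} and $h''+2\I kh'=vh$, which is \eqref{Sp}. The second one says that $h'$ is the transform of
\begin{equation}\label{Bx}
-v(x+y)-\int_0^yv(x+s)B(x+s,y-s)ds .
\end{equation}
This is a continuous curve in $L^1(\R_+)$, and therefore equals $\pa_xB$. Suppose that $B$ is of class $C^j$ for some $j\le n$, with derivatives bounded for $x\ge a$. Then \eqref{Bx} can be differentiated $j$ times in $x$ by Leibniz' rule, and every resulting term has $L^1$ norm at most $C\sigma(x)$. By induction, $B$ is of class $C^{n+1}$ and $\eta\le C\sigma$.
\end{proof}

Thus for $q\in\cL_m^n(c_+,c_-)$ we have the two Jost solutions
\begin{equation}\label{Jost}
\phi_\pm(\la,x)=\E^{\pm\I k_\pm x}\Big(1+\int_0^\infty B_\pm(x,y)\E^{2\I k_\pm y}dy\Big).
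\end{equation}
In the notation of \cite{M,EGLT}, our $B_\pm(x,y)$ is $2K_\pm(x,x\pm2y)$. We have $\phi_\pm(\ol\la,x)=\ol{\phi_\pm(\la,x)}$, so $\phi_\pm$ is real for $\la\le c_\pm$. Letting $x\to\pm\infty$ gives
\begin{equation}\label{wr}
[\ol{\phi_\pm},\phi_\pm]=\pm2\I k_\pm,\qquad k_\pm\in\R .
\end{equation}

\subsection{The Wronskian and the scattering data}

Put $W(\la)=[\phi_-,\phi_+]$ and $\dot W=dW/d\la$. If $W(\la)=0$, then $\phi_+=\mu\phi_-$ with $\mu\ne0$. On $\Sigma^{(1)}\cup\Sigma^{(2)}$ this is impossible, because \eqref{wr} would give $\re k_+=-|\mu|^2k_-$, whereas $k_-\ne0$ and $k_-\re k_+\ge0$. For $\la\in\cD$ the solution $\phi_\pm$ decays exponentially at $\pm\infty$, and every independent solution grows there. Hence the zeros of $W$ in $\cD$ are the eigenvalues of \eqref{Sp} in $\cD$, and they are real. One computation describes $W$ near these zeros and near a possible zero at $c_-$ (the resonant case).

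\begin{lemma}\label{lemW}
Let $W(\la_0)=0$, $\la_0\le c_-$. Put $u_\pm=\phi_\pm(\la_0,\cdot)$, so that $u_+=\mu u_-$ with $\mu\in\R\setminus\{0\}$.
\begin{enumerate}[(i)]
\item If $\la_0<c_-$, then $\dot W(\la_0)=\int_\R u_+u_-\,dx$.
\item If $\la_0=c_-<c_+$, then $W=\I\mu k_-+o(k_-)$ as $\la\to\la_0$ in $\clos\cD$.
\item If $\la_0=c_-=c_+$ and $k=k_\pm$, then $W=\I(\mu+\mu^{-1})k+o(k)$. For real $k$, also $[\phi_-,\ol{\phi_+}]=\I(\mu-\mu^{-1})k+o(k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All Wronskians are evaluated at $x=0$. Put $J_\pm=\pm[u_\pm,\phi_\pm]$ and choose a function $z$ with $[u_-,z]=1$. The determinant identity
\[
[\phi_-,\phi_+]=[\phi_-,z]\,[u_-,\phi_+]-[\phi_+,z]\,[u_-,\phi_-]
\]
shows that, as $\la\to\la_0$,
\begin{equation}\label{split}
W=(\mu^{-1}+o(1))J_++(\mu+o(1))J_- .
\end{equation}
For real $k_+$ the same holds for $[\phi_-,\ol{\phi_+}]$, with $\ol{J_+}$ in place of $J_+$.

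By \eqref{Sp}, $J_\pm=(\la-\la_0)\int_{\R_\pm}u_\pm\phi_\pm\,dx$ whenever $\im k_\pm>0$. Dominated convergence gives
\begin{equation}\label{J1}
J_\pm=(\la-\la_0)\Big(\int_{\R_\pm}u_\pm^2\,dx+o(1)\Big)\qquad\text{if }\la_0<c_\pm .
\end{equation}
We claim that
\begin{equation}\label{J2}
J_\pm=\I k_\pm(1+o(1))\qquad\text{if }\la_0=c_\pm .
\end{equation}
Take the upper sign and use the notation of Lemma~\ref{lemJ}, so that $u=u_+=h(0,\cdot)$. For $\im k>0$, integration by parts gives
\[
J_+=k^2\int_0^\infty\E^{\I kx}uh\,dx
=\I k\Big(u(0)h(k,0)+\int_0^\infty\E^{\I kx}(uh)'dx\Big).
\]
Since $|(uh)'|\le C\sigma$ is integrable, the last expression equals $J_+$ for real $k$ too. As $k\to0$, the bracket tends to $u(0)^2+\int_0^\infty(u^2)'dx=u(+\infty)^2=1$. This proves \eqref{J2}. Inserting \eqref{J1} and \eqref{J2} into \eqref{split} gives (i)--(iii).
\end{proof}

By \eqref{hest}, $W=2\I k_\pm+O(1)$ as $\la\to\infty$ in $\clos\cD$. So the zeros of $W$ do not accumulate at $-\infty$, and by Lemma~\ref{lemW} they do not accumulate at $c_-$. Hence there are finitely many eigenvalues $\la_1<\dots<\la_p<c_-$. Their norming constants are $\gamma_j^\pm=(\int_\R\phi_\pm(\la_j,x)^2dx)^{-1}$. Lemma~\ref{lemW}~(i) reads $\dot W(\la_j)=\mu/\gamma_j^-=1/(\mu\gamma_j^+)$, that is,
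\begin{equation}\label{res}
\phi_\mp(\la_j,x)=\dot W(\la_j)\gamma_j^\pm\phi_\pm(\la_j,x).
\end{equation}
The transmission and reflection coefficients are defined by
\begin{equation}\label{scat}
T_\pm\phi_\mp=\ol{\phi_\pm}+R_\pm\phi_\pm,\qquad k_\pm\in\R\setminus\{0\}.
\end{equation}
Taking Wronskians, we find
\begin{equation}\label{TR}
WT_\pm=2\I k_\pm,\qquad WR_+=-[\phi_-,\ol{\phi_+}],\qquad WR_-=-[\ol{\phi_-},\phi_+].
\end{equation}
The \emph{scattering data} of $q$ are
\begin{equation}\label{data}
\cS=\big\{R_\pm,\,T_\pm\ (k_\pm\in\R);\ \ \la_1<\dots<\la_p<c_-;\ \ \gamma_1^\pm,\dots,\gamma_p^\pm>0\big\}.
\end{equation}

\begin{lemma}\label{lemS}
The scattering data of $q\in\cL_m^n(c_+,c_-)$ satisfy the following conditions.
\begin{enumerate}[\bf I.]
\item
\begin{enumerate}[\bf(a)]
\item $T_\pm(\ol\la)=\ol{T_\pm(\la)}$ and $R_\pm(\ol\la)=\ol{R_\pm(\la)}$ for $k_\pm\in\R$.
\item $R_-=T_-/\ol{T_-}$ on $\Sigma^{(1)}$. If $c_-=c_+$, this is to be read as follows: $R_\pm(c_\pm)=-1$ when $W(c_\pm)\ne0$.
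\item $1-|R_\pm|^2=\frac{k_\mp}{k_\pm}|T_\pm|^2$ on $\Sigma^{(2)}$.
\item $\ol{R_\pm}T_\pm+R_\mp\ol{T_\pm}=0$ on $\Sigma^{(2)}$.
\item $T_\pm=1+O(|\la|^{-1/2})$ and $R_\pm=O(|\la|^{-1/2})$ as $\la\to\infty$, in $\clos\cD$ and on $\Sigma^{(2)}$, respectively.
\end{enumerate}
\item
\begin{enumerate}[\bf(a)]
\item $T_\pm=2\I k_\pm/W$, where $W$ is holomorphic in $\cD$, continuous on $\clos\cD$, and $W(\ol\la)=\ol{W(\la)}$. The zeros of $W$ in $\clos\cD\setminus\{c_-\}$ are $\la_1,\dots,\la_p$, and $\dot W(\la_j)^2\gamma_j^+\gamma_j^-=1$.
\item If $W(c_-)=0$, then $W=\I\gamma k_-(1+o(1))$ as $\la\to c_-$, with $\gamma\in\R\setminus\{0\}$.
\end{enumerate}
\item $R_\pm$ is a continuous function of $k_\pm\in\R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have already proved {\bf II} and the first half of {\bf I\,(e)}. Conditions {\bf I\,(a)} and {\bf I\,(d)} are read off from \eqref{TR}, as is the second half of {\bf I\,(e)}, since $[\phi_-,\ol{\phi_+}]=O(1)$ by \eqref{hest}. The Wronskian of \eqref{scat} with its conjugate gives {\bf I\,(c)}. On $\Sigma^{(1)}$ the solution $\phi_+$ is real, so $R_-=-\ol W/W=T_-/\ol{T_-}$.

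By \eqref{TR}, $R_\pm$ is continuous wherever $W\ne0$, and $R_\pm(c_\pm)=-1$ if $W(c_\pm)\ne0$. It remains to consider the point $c_-$ in the resonant case. There Lemma~\ref{lemW} gives $R_-=-\ol W/W\to1$ if $c_-<c_+$, and $R_\pm\to\pm(1-\mu^2)/(1+\mu^2)$ if $c_-=c_+$.
\end{proof}

\begin{remark}
As in \cite{EGLT}, the estimate for $T_\pm$ in {\bf I\,(e)} is needed for complex $\la$ as well. For equal backgrounds, our reading of {\bf I\,(b)} is the limit of $T_\pm/\ol{T_\pm}$ at $c_\pm$ in the nonresonant case. The identity does not extend to the resonant case, as a constant potential shows.
\end{remark}

\subsection{The GLM equations}

Let $\cS$ be any set \eqref{data} satisfying {\bf I--III}; for the moment it need not come from a potential. Introduce the positive measures
\[
d\rho_-=\sum_{j=1}^p\gamma_j^-\delta_{\la_j},\qquad
d\rho_+=\sum_{j=1}^p\gamma_j^+\delta_{\la_j}+\frac{|T_-|^2}{4\pi|k_-|}\,\mathbf 1_{(c_-,c_+)}\,d\la
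\]
and the real functions
\begin{equation}\label{F}
F_\pm(x)=\frac1{2\pi}\int_\R R_\pm\E^{\pm\I k_\pm x}dk_\pm+\int\E^{\pm\I k_\pm x}d\rho_\pm,
\qquad \Omega_\pm(x)=2F_\pm(2x).
\end{equation}
By {\bf I} we have $|R_\pm|\le1$ and $R_\pm\in L^2(dk_\pm)$, and the first integral is understood in the $L^2$ sense. By {\bf II}, $T_-$ is bounded on $\Sigma^{(1)}$, so $\int(1+|k_\pm|^{-1})d\rho_\pm<\infty$. Hence the second integral is bounded and integrable on each half-line $\pm x\ge a$. In particular, $F_\pm$ is square integrable there. The GLM equations are
\begin{equation}\label{GLM}
B_\pm(x,y)+\Omega_\pm(x\pm y)+\int_0^\infty B_\pm(x,s)\Omega_\pm(x\pm y\pm s)ds=0,\qquad y>0 .
\end{equation}

Fix $x$. For real $b_\pm\in L^2(\R_+)$ put
\begin{equation}\label{fg}
f_\pm=\E^{\pm\I k_\pm x}\big(1+\hat b_\pm(k_\pm)\big),\qquad
g_\pm=\E^{\pm\I k_\pm x}\big(\ol{f_\pm}+R_\pm f_\pm\big)-1,
\end{equation}
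the latter for real $k_\pm$. Then $g_\pm=\ol{\hat b_\pm}+R_\pm\E^{\pm2\I k_\pm x}(1+\hat b_\pm)$. By Plancherel's and Fubini's theorems, $b_\pm$ solves \eqref{GLM} at the point $x$ if and only if
\begin{equation}\label{GLMk}
\frac1{2\pi}\int_\R g_\pm\E^{2\I k_\pm y}dk_\pm=-\int f_\pm\E^{\I k_\pm(2y\pm x)}d\rho_\pm
\quad\text{for a.e. }y>0 .
\end{equation}

We now single out the properties of the Jost solutions which imply \eqref{GLMk}.

\begin{definition}
Two functions $f_+(\la)$, $f_-(\la)$ form a \emph{Jost pair} at $x$ if
\begin{enumerate}[(J1)]
\item $f_\pm$ is holomorphic in $k_\pm\in\C^+$ and continuous up to $\R$, $f_\pm(\ol\la)=\ol{f_\pm(\la)}$, and $f_\pm=\E^{\pm\I k_\pm x}(1+O(1/k_\pm))$ at infinity;
\item $T_\pm f_\mp=\ol{f_\pm}+R_\pm f_\pm$ for $k_\pm\in\R\setminus\{0\}$;
\item $f_\mp(\la_j)=\dot W(\la_j)\gamma_j^\pm f_\pm(\la_j)$ for $1\le j\le p$.
\end{enumerate}
\end{definition}

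Condition (J1) implies $\E^{\mp\I k_\pm x}f_\pm-1\in H^2(\C^+)$, so $f_\pm$ has the form \eqref{fg}. The two relations in (J3) are equivalent by {\bf II\,(a)}. On $\Sigma^{(2)}$ the two relations in (J2) are equivalent too. Indeed, the lower one and {\bf I\,(c),\,(d)} give
\[
\ol{T_-}\big(\ol{f_+}+R_+f_+\big)=\ol{T_-f_+}-\ol{R_-}T_-f_+=(1-|R_-|^2)f_-=\ol{T_-}T_+f_-,
\]
and the converse is symmetric. On $\Sigma^{(1)}$ we have $R_-=-\ol W/W$ by {\bf I\,(b)}, and the lower relation becomes
\begin{equation}\label{jump}
\ol{\Big(\frac{f_-}{W}\Big)}-\frac{f_-}{W}=\frac{2\I k_-}{|W|^2}\,f_+ .
\end{equation}

\begin{lemma}\label{lemG}
If $f_\pm$ form a Jost pair at $x$, then the functions $b_\pm$ in \eqref{fg} solve \eqref{GLM} at $x$.
\end{lemma}

\begin{proof}
By (J2), $g_\pm=\E^{\pm\I k_\pm x}T_\pm f_\mp-1$. This function is meromorphic in $\cD$ and tends to zero at infinity. We compute the left-hand side of \eqref{GLMk} by closing the contour in the upper half of the $k_\pm$ plane. For the upper sign the contour must go around the segment corresponding to $[c_-,c_+]$. Note that
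\[
T_\pm\,dk_\pm=\I\,W^{-1}d\la .
\]
The large semicircle contributes nothing by Jordan's lemma. Neither does a small circle around $c_-$, since $W^{-1}=O(|\la-c_-|^{-1/2})$ by {\bf II}. Abbreviate $E=\E^{\I k_\pm(2y\pm x)}$. By (J3), the pole at $\la_j$ contributes
\[
-\frac{f_\mp(\la_j)}{\dot W(\la_j)}E(\la_j)=-\gamma_j^\pm f_\pm(\la_j)E(\la_j).
\]
For the upper sign, by \eqref{jump}, the segment contributes
\[
-\frac{\I}{2\pi}\int_{c_-}^{c_+}\Big(\frac{f_-}W(\la+\I0)-\frac{f_-}W(\la-\I0)\Big)E\,d\la
=-\int_{c_-}^{c_+}\frac{|T_-|^2}{4\pi|k_-|}f_+E\,d\la .
\]
The sum of these terms is the right-hand side of \eqref{GLMk}.
\end{proof}

The next lemma will be applied to \eqref{GLM} at $y=0$, both here and in the inverse problem. Let $Y$ be the set of functions $f$ with $f'\in\cL_m^n(\R_+)$ and $f(+\infty)=0$.

\begin{lemma}\label{lemV}
Let $B$ be admissible. Let $\Omega$ be continuous on $\R$ and bounded on $\R_+$, and put
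\[
Q(x)=\Omega(x)+\int_0^\infty B(x,s)\Omega(x+s)ds .
\]
Then $Q\in Y$ if and only if $\Omega\in Y$.
\end{lemma}

\begin{proof}
Write $Q=(I+\cB)\Omega$ and work on $[a,\infty)$. There $Y$ is a Banach space with norm $N_f(a)$, where
\[
N_f(x)=\sum_{j=1}^{n+1}\int_x^\infty w(t)|f^{(j)}(t)|dt,\qquad w(t)=(1+t-a)^m .
\]
Let $f$ be smooth with bounded support; such functions are dense. For $1\le j\le n+1$,
\[
(\cB f)^{(j)}(x)=\sum_{i=0}^j\binom ji\int_0^\infty\pa_x^iB(x,s)f^{(j-i)}(x+s)ds .
\]
The integral with $i=0$ is at most $\norm{B(x)}_\infty\int_x^\infty|f^{(j)}|$. For $i\ge1$ it is at most $\norm{\pa_x^iB(x)}_1\int_x^\infty|f^{(j-i+1)}|$. Since $w$ increases, we get $w(x)|(\cB f)^{(j)}(x)|\le C\eta(x)N_f(x)$, and so
\[
N_{\cB f}(x)\le C\int_x^\infty\eta(t)N_f(t)dt .
\]
By density this holds for all $f\in Y$. Iteration gives $\norm{\cB^l}\le(C\int_a^\infty\eta)^l/l!$. Hence $I+\cB$ maps $Y$ onto itself.

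It remains to see that $I+\cB$ is injective on bounded continuous functions. If $f=-\cB f$, then $f$ vanishes on a half-line $[a_1,\infty)$ on which $\norm{B(x)}_1\le1/2$. Since $|f(x)|\le\eta(x)\int_x^\infty|f|$, Gronwall's inequality gives $f=0$ on $[a,\infty)$.
\end{proof}

\begin{theorem}[necessary conditions]\label{thmN}
The scattering data of a potential $q\in\cL_m^n(c_+,c_-)$ satisfy {\bf I--III}, and the functions \eqref{F} satisfy
\begin{enumerate}[\bf I.]
\setcounter{enumi}{3}
\item $F_\pm$ is locally absolutely continuous and $F_\pm'\in\cL_m^n(\R_\pm)$.
\end{enumerate}
Moreover, the kernels in \eqref{Jost} solve \eqref{GLM}.
\end{theorem}

\begin{proof}
Conditions {\bf I--III} are Lemma~\ref{lemS}. By \eqref{hest}, \eqref{scat}, and \eqref{res}, the functions $\phi_\pm(\cdot,x)$ form a Jost pair. So \eqref{GLM} holds for each $x$ and a.e.\ $y>0$. Its first and third terms are bounded and continuous in $y\ge0$, the third because $B_+(x)$ and $\Omega_+(x+\cdot)$ lie in $L^2(\R_+)$. Hence $\Omega_+$ has a representative which is continuous on $\R$ and bounded on $\R_+$, and we may set $y=0$. Lemma~\ref{lemV} applies with $Q(x)=-B_+(x,0)=-\int_x^\infty(q-c_+)dt$. Since $Q\in Y$, we obtain $\Omega_+\in Y$.
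\end{proof}

\section{The inverse scattering problem}

Now let $\cS$ be a given set \eqref{data} satisfying {\bf I--III}. Following \cite{EGLT}, we first require only
\begin{itemize}
\item[\IVw.] $F_\pm\in\cL_0^1(\R_\pm)$, and $x\mapsto\sup_{\pm t\ge\pm x}|F_\pm(t)|$ is integrable over $\R_\pm$.
\end{itemize}
This follows from {\bf IV}. Indeed, under {\bf IV} the function $F_+$ has a limit at $+\infty$, which is zero because $F_+\in L^2(\R_+)$. Thus $|F_+(x)|\le\int_x^\infty|F_+'|$, and this majorant is monotone and integrable.

\begin{theorem}\label{thmG}
Let $\cS$ satisfy {\bf I--III} and \IVw.
\begin{enumerate}[(i)]
\item For every $x$, equation \eqref{GLM} has a unique solution $B_\pm(x)\in L^1(\R_+)$. It is real, and it is also the unique solution in $L^2(\R_+)$.
\item The derivatives $\pa_xB_\pm(x)$ and $\pa_yB_\pm(x)$ exist in $L^1(\R_+)$, and the function $v_\pm(x)=\mp\frac{d}{dx}B_\pm(x,0)$ belongs to $\cL_0^0(\R_\pm)$.
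\item The function $\phi_\pm$ defined by \eqref{Jost} solves \eqref{Sp} with the potential $c_\pm+v_\pm$.
\item If {\bf IV} holds, then $v_\pm\in\cL_m^n(\R_\pm)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We take the upper sign and omit it. Put $\Omega_x=\Omega(x+\cdot)$ and $\omega(x)=\norm{\Omega_x}_\infty$. Equation \eqref{GLM} reads
\begin{equation}\label{op}
(I+H_x)B(x)=-\Omega_x,\qquad (H_xf)(y)=\int_0^\infty\Omega(x+y+s)f(s)ds .
\end{equation}
The norm of $H_x$ is at most $\norm{\Omega_x}_1$ on $L^1$ and on $L^2$, and at most $\omega(x)$ from $L^1$ to $L^\infty$. In particular, an $L^1$ solution of \eqref{op}, or of the homogeneous equation, is bounded and lies in $L^2$.

(i) We use Marchenko's positivity argument. For real $f\in L^2(\R_+)$, \eqref{F} gives
\[
\langle(I+H_x)f,f\rangle=\frac1\pi\int_\R\big(|\hat f|^2+R\,\E^{2\I kx}\hat f^2\big)dk+2\int\E^{2\I kx}\hat f^2d\rho
\ge\frac1\pi\int_\R(1-|R|)|\hat f|^2dk,
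\]
because $k$ is imaginary, and hence $\hat f$ is real, on the support of $\rho$. We have $|R|\le1$ everywhere and $|R|<1$ on $\Sigma^{(2)}$. So $(I+H_x)f=0$ forces $\hat f$ to vanish on a set of positive measure, and $f=0$. Thus $I+H_x$ is injective on $L^2$ and on $L^1$.

The operator $H_x$ is compact on $L^1$. Indeed, $\Omega_x$ can be approximated in $L^1$ by linear combinations of decaying exponentials, and these give operators of finite rank. The Fredholm alternative proves (i).

(ii) The curves $\Omega_x$ and $H_x$ are of class $C^1$, in $L^1$ and in the operator norm on $L^1$, and tend to zero as $x\to+\infty$. Hence $(I+H_x)^{-1}$ is of class $C^1$ and bounded for $x\ge a$. Consequently $B$ is a $C^1$ curve, and \eqref{op} gives
\begin{equation}\label{Best}
\norm{B(x)}_1\to0,\qquad \norm{B(x)}_\infty\le C\omega(x),\qquad \norm{\pa_xB(x)}_1\le C\norm{\Omega_x'}_1 .
\end{equation}
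Equation \eqref{GLM} also shows that $\pa_yB(x)\in L^1$. Setting $y=0$ in it and differentiating, we find
\begin{equation}\label{v}
v(x)=\Omega'(x)+\int_0^\infty\big(\pa_xB(x,s)\Omega(x+s)+B(x,s)\Omega'(x+s)\big)ds .
\end{equation}
Thus $|v-\Omega'|\le C\omega$, which proves (ii).

(iii) Suppose first that $\Omega$ is smooth and all its derivatives are integrable on $[a,\infty)$. Then $B$ is smooth and all its derivatives are integrable in $y$. Applying $\pa_x-\pa_y$ to \eqref{GLM} gives $B_x-B_y+H_xB_x=0$, where the subscripts on $B$ denote derivatives. Differentiate this in $x$ and use
\[
\int_0^\infty\Omega'(x+y+s)B_x(x,s)ds=v(x)\Omega(x+y)-(H_xB_{xy})(y).
\]
We obtain $(I+H_x)(B_{xx}-B_{xy})=-v(x)\Omega_x$, and hence $B_{xx}-B_{xy}=vB$ by \eqref{op}. For $h=1+\widehat{B(x)}$, an integration by parts now gives
\begin{equation}\label{heq}
h''+2\I kh'=\int_0^\infty(B_{xx}-B_{xy})\E^{2\I ky}dy-B_x(x,0)=vh .
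\end{equation}

In general, mollify $\Omega$. The mollified functions converge to $\Omega$ in $W^{1,1}(a,\infty)$, so the corresponding operators $I+H_x$ are eventually invertible for all $x\ge a$. The corresponding $B(x)$ converge in $L^1\cap L^\infty$ and the $\pa_xB(x)$ converge in $L^1$, uniformly for $x\ge a$. By \eqref{v}, the potentials converge in $L^1_{\mathrm{loc}}$. Hence \eqref{heq} passes to the limit in the sense of distributions. It is equivalent to (iii).

(iv) Now $\Omega\in Y$, and the curves $\Omega_x$ and $H_x$ are of class $C^{n+1}$. Their derivatives of orders $1,\dots,n+1$, as well as $\omega(x)$, are bounded by
\[
\tau(x)=\sum_{j=1}^{n+1}\int_x^\infty|\Omega^{(j)}(t)|dt,
\]
which is integrable on $[a,\infty)$. Leibniz' rule applied to \eqref{op} gives inductively $\norm{\pa_x^jB(x)}_1\le C\tau(x)$ for $1\le j\le n+1$. Together with \eqref{Best}, this shows that $B$ is admissible. Lemma~\ref{lemV} and \eqref{GLM} at $y=0$ yield $B(\cdot,0)\in Y$, which is (iv).
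\end{proof}

It remains to show that the two potentials are the same.

\begin{theorem}[sufficient conditions]\label{thmS}
If $\cS$ satisfies {\bf I--III} and \IVw, then $c_++v_+=c_-+v_-=:q$. If $\cS$ satisfies {\bf I--IV}, then $q\in\cL_m^n(c_+,c_-)$, and $q$ is the unique potential in this class with scattering data $\cS$.
\end{theorem}

\begin{proof}
Fix $x$ and write $\phi_\pm=\phi_\pm(\cdot,x)$ for the functions from Theorem~\ref{thmG}. They satisfy (J1), because $B_\pm(x)$ and $\pa_yB_\pm(x)$ are integrable. We show that they form a Jost pair.

\emph{Step 1: a partner for $\phi_-$.} Let $k=k_-$ and $k_-(\la_j)=\I\kappa_j$. Let $g=g_-$ be given by \eqref{fg} with $f_-=\phi_-$. By {\bf III} and {\bf I\,(e)}, $g$ is continuous on $\R$ and $O(1/k)$ at infinity. Put
\[
g_0(k)=g(k)-\sum_{j=1}^p\frac{\I a_j}{k-\I\kappa_j},\qquad a_j=\gamma_j^-\E^{\kappa_jx}\phi_-(\la_j).
\]
The left GLM equation, in the form \eqref{GLMk}, says that $\int_\R g_0\E^{2\I ky}dk=0$ for a.e.\ $y>0$. Thus $g_0\in H^2(\C^+)$. As a Poisson integral, $g_0$ is bounded and continuous in the closed half-plane. The Phragm\'en--Lindel\"of principle, applied to $(k+\I)g_0$, shows that $g_0=O(1/k)$ there.

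This continues $g$ meromorphically to $\cD$, and we define
\[
f_+=\frac{\E^{\I kx}(1+g)}{T_-}=\E^{\I kx}(1+g)\frac{W}{2\I k}.
\]
The zeros of $W$ cancel the poles of $g$. Since $\la-\la_j\sim2\I\kappa_j(k-\I\kappa_j)$, we get
\[
f_+(\la_j)=\E^{-\kappa_jx}a_j\dot W(\la_j)=\dot W(\la_j)\gamma_j^-\phi_-(\la_j).
\]
For real $k\ne0$ we have $T_-f_+=\ol{\phi_-}+R_-\phi_-$ by the definition of $g$. So the pair $(f_+,\phi_-)$ satisfies the lower relations in (J2) and (J3), and therefore the upper ones as well.

Moreover, $f_+$ is holomorphic in $\cD$ and continuous on $\clos\cD\setminus\{c_-\}$, and $f_+(\ol\la)=\ol{f_+(\la)}$. By {\bf I\,(e)}, $f_+=\E^{\I k_+x}(1+O(1/k_+))$ at infinity. Near $c_-$ we have $f_+=O(|\la-c_-|^{-1/2})$.

\emph{Step 2: $f_+=\phi_+$ if $c_-<c_+$.} By \eqref{jump}, $f_+$ is real on $\Sigma^{(1)}$, so its values on the two sides of $(c_-,c_+]$ agree. Hence $f_+$ continues holomorphically across $(c_-,c_+)$, and $c_-$ is an isolated singularity. The bound $O(|\la-c_-|^{-1/2})$ makes it removable. Thus $f_+$ satisfies (J1), and $(f_+,\phi_-)$ is a Jost pair. By Lemma~\ref{lemG}, the kernel $b_+\in L^2(\R_+)$ of $f_+$ solves the right GLM equation. By Theorem~\ref{thmG}~(i), $b_+=B_+(x)$, that is, $f_+=\phi_+$.

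\emph{Step 3: $f_+=\phi_+$ if $c_-=c_+$.} In this case we use the usual vanishing argument for Riemann--Hilbert problems, cf.\ \cite{BDT}. Write $k=k_\pm$ and $T=T_\pm$. Step~1 now applies from both ends and also gives a partner $f_-$ for $\phi_+$. The differences $d_+=f_+-\phi_+$ and $d_-=\phi_--f_-$ satisfy (J2) and (J3).

The function $Td_-d_+$ is $O(k^{-2})$ at infinity and $o(1/k)$ at zero. Indeed, if $W(c_-)=0$, then all three factors are bounded near zero by {\bf II\,(b)}. Otherwise $R_\pm(c_\pm)=-1$ gives $1+g_\pm(0)=0$, so that $d_\pm=o(1/k)$, while $T=O(k)$. Integrating over the boundary of $\{k\in\C^+:|k|>\varepsilon\}$, with the residues computed as in Lemma~\ref{lemG}, we obtain
\[
\lim_{\varepsilon\to0}\frac1{2\pi}\int_{\R\setminus(-\varepsilon,\varepsilon)}\big(|d_+|^2+R_+d_+^2\big)dk=-\sum_{j=1}^p\gamma_j^+d_+(\la_j)^2\le0 .
\]
The real part of the integrand is at least $(1-|R_+|)|d_+|^2$, and $|R_+|<1$ for $k\ne0$. Hence $d_+=0$.

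\emph{Step 4: conclusion.} We have shown that $\phi_\pm$ satisfy \eqref{scat} and \eqref{res} for all $x$. Fix $\la\in\Sigma^{(2)}$. By \eqref{scat}, $\phi_+$ solves \eqref{Sp} with both potentials $c_++v_+$ and $c_-+v_-$. As a nontrivial solution it has isolated zeros, so the potentials agree almost everywhere.

Suppose that {\bf IV} holds. Then $q\in\cL_m^n(c_+,c_-)$ by Theorem~\ref{thmG}~(iv). Since $\E^{\mp\I k_\pm x}\phi_\pm\to1$ as $x\to\pm\infty$, the functions $\phi_\pm$ are the Jost solutions of $q$. Now \eqref{scat} shows that $T_\pm$ and $R_\pm$ are its scattering coefficients. Hence $W$ is its Wronskian and the $\la_j$ are its eigenvalues, and \eqref{res} shows that the $\gamma_j^\pm$ are its norming constants. Finally, by Theorem~\ref{thmN} the kernel $B_+$ of any potential with data $\cS$ solves \eqref{GLM}. It therefore coincides with ours, and it determines the potential.
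\end{proof}

\end{document}
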